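\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\cst}{\textup{C}^*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\flip}{\operatorname{flip}}
\newcommand{\tens}{\otimes}
\newcommand{\Tens}{\boxtimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Deltahat}{\widehat{\Delta}}
\newcommand{\pihat}{\widehat{\pi}}
\newcommand{\iotahat}{\widehat{\iota}}
\newcommand{\kappahat}{\widehat{\kappa}}
\newcommand{\Rtilde}{\widetilde{R}}
\newcommand{\abar}{\bar{\alpha}}
\newcommand{\bbar}{\bar{\beta}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\title{Monoidal structures and $R$-matrices: a short proof}
\author{Claude}
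\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Woronowicz proved that monoidal structures on the category of
$\cst$-algebras with an action of a locally compact quantum group, subject
to three natural conditions, are classified by unitary $R$-matrices. We give
a short proof. The $R$-matrix is read off from one commutation relation in a
product of three copies of the algebra of the group, and one unitary
conjugation shows that it determines the monoidal structure. As in the
original paper, the existence of a structure with a given $R$-matrix is quoted
from the work of Meyer, Roy and Woronowicz. We also show that the third
condition follows from the other two.
\end{abstract}

\maketitle

\section{Introduction}

When two systems have the same symmetry group, the system made of both has
that symmetry too. For $\cst$-algebras this is expressed by the diagonal
action on the tensor product. A quantum group $G=(A,\Delta)$ in general has
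no diagonal action. One therefore looks for another product $\Tens$ on the
category $\cst_G$ of $\cst$-algebras with an action of $G$, in which the two
factors need not commute.

Such products were found for particular groups in \cite{W95,Row}, for quantum
doubles by Nest and Voigt \cite{NV}, and for all quasitriangular quantum
groups by Meyer, Roy and Woronowicz \cite{MRW14,MRW16}. Woronowicz
\cite{W16} then proved that there are no others with the same three basic
properties. Every monoidal structure with these properties defines a unitary
$R$-matrix, and the $R$-matrix determines the structure. Together with
\cite{MRW16} this gives a bijection between monoidal structures and
$R$-matrices.

We give shorter proofs of both results of \cite{W16}, under the same
assumptions. The main difficulty is to show that a certain commutator
$\Rtilde\in\M(\Ahat\tens\Ahat\tens(A\Tens A))$ has trivial last leg. In
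\cite{W16} this is done in a fourfold product. The argument needs a theorem
on the intersection of two interlaced subalgebras of
$\M(X\Tens Y\Tens Z\Tens T)$, which in turn rests on the ergodicity of
$\Delta$. We use neither. We take one commutation relation in
$A\Tens A\Tens A$ and map it into the ordinary tensor product
$(A\Tens A)\tens(A\Tens A)$. The resulting identity \eqref{key} shows at once
that the last leg of $\Rtilde$ is trivial and that the third axiom of an
$R$-matrix holds.

Uniqueness is obtained in \cite{W16} in two stages, first for $A\Tens A$ and
then in general, with the help of the morphism $\Delta_R$ attached to a
bicharacter in \cite[Theorem 5.3]{MRW12}. We treat all pairs $X,Y$ in one
computation and do not need $\Delta_R$.

Several ingredients are taken from earlier work and are proved again here.
From \cite{W16} come the commutator $\Rtilde$, the use of invariant elements
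(Proposition \ref{inv} and formula \eqref{W}), the mixed products behind
Proposition \ref{theta}, and the routine checks of the bicharacter equations
and of naturality. The model in Proposition \ref{model}, and the conjugation
leading to it, are those of the description of twisted tensor products by
covariant representations in \cite{MRW14}. We apply them directly to an
abstract product $\Tens$.

Sections \ref{SecN} and \ref{SecG} fix the notation. In section \ref{SecM} we
recall the three properties and state the main theorem. Two auxiliary
propositions are proved in section \ref{SecA}, and the main theorem in section
\ref{SecP}. Section \ref{SecU} deals with uniqueness. In section \ref{SecR},
which the rest of the paper does not use, we show that the third property is
redundant.

\section{Notation}\label{SecN}

We work with separable $\cst$-algebras, and $\tens$ is the minimal tensor
product. For subsets $S,T$ of a $\cst$-algebra, $ST$ is the closed linear span
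of the products $st$. A morphism $\varphi\in\Mor(X,Y)$ is a
$^*$-homomorphism $X\to\M(Y)$ with $\varphi(X)Y=Y$. Morphisms are extended to
multiplier algebras without change of notation. Extensions and tensor
products of injective morphisms are injective. The unit of $\M(X)$ is $\I_X$,
and $1_X$ is the only element of $\Mor(\C,X)$. The algebra of compact
operators on a Hilbert space $H$ is $B_0(H)$.

We use leg numbering. Slice maps by bounded functionals separate the points
of the multiplier algebra of a tensor product. In particular, if
$s,t\in\M(X\tens Z)$ and every slice $(\omega\tens\id)s$ commutes with every
slice $(\omega'\tens\id)t$, then $s_{13}$ commutes with $t_{23}$.

\section{Quantum groups and their actions}\label{SecG}

As in \cite{W16}, a locally compact quantum group $G=(A,\Delta)$ is one
arising from a manageable multiplicative unitary. Its dual is
$(\Ahat,\Deltahat)$. We need only the following basic facts \cite{W96}. The
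morphism $\Delta\in\Mor(A,A\tens A)$ is coassociative and
$\Delta(A)(\I\tens A)=A\tens A$. There is a unitary $V\in\M(\Ahat\tens A)$
with
\begin{equation}\label{V}
(\id\tens\Delta)V=V_{12}V_{13},\qquad(\Deltahat\tens\id)V=V_{23}V_{13}.
\end{equation}
There are faithful representations $\pi$ of $A$ and $\pihat$ of $\Ahat$ on a
separable Hilbert space $H$ such that, with
$V_{\pihat2}=(\pihat\tens\id)V$,
\begin{equation}\label{impl}
(\pi\tens\id)\Delta(a)=V_{\pihat2}\,(\pi(a)\tens\I)\,V_{\pihat2}^*
\qquad(a\in A).
\end{equation}

For $f\in\Mor(A,Z)$ we write $V_{if}$ for the element $(\id\tens f)V$ placed
in $\M(\Ahat\tens\dots\tens\Ahat\tens Z)$ with its first leg in the $i$-th
copy of $\Ahat$.

\begin{Def}
A unitary $R$-matrix is a unitary $R\in\M(\Ahat\tens\Ahat)$ such that
\begin{gather}
(\Deltahat\tens\id)R=R_{23}R_{13},\qquad(\id\tens\Deltahat)R=R_{12}R_{13},
\label{R12}\\
R_{12}V_{13}V_{23}=V_{23}V_{13}R_{12}.\label{R3}
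\end{gather}
If such an $R$ exists, $G$ is called quasitriangular.
\end{Def}

An action of $G$ on $X$ is an injective $\rho^X\in\Mor(X,X\tens A)$ with
\[
(\rho^X\tens\id)\rho^X=(\id\tens\Delta)\rho^X,\qquad
\rho^X(X)(\I\tens A)=X\tens A.
\]
Algebras with an action are the objects of $\cst_G$. The set $\Mor_G(X,Y)$
consists of those $\varphi\in\Mor(X,Y)$ for which
$\rho^Y\varphi=(\varphi\tens\id)\rho^X$. An element $x\in\M(X)$ is invariant
if $\rho^X(x)=x\tens\I$, and the action is trivial if all elements are
invariant.

We give $\C$ the trivial action and $A$ the action $\Delta$. For any
$\cst$-algebra $E$ we give $E\tens A$ the action $\id_E\tens\Delta$. With this
convention $\rho^X\in\Mor_G(X,X\tens A)$.

\section{Monoidal structures and their properties}\label{SecM}

\begin{Def}
A monoidal structure is a covariant functor
$\Tens\colon\cst_G\times\cst_G\to\cst_G$ which is associative and has $\C$ as
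a unit, both on objects and on morphisms.
\end{Def}

The two factors are mapped into their product by
\begin{align*}
\alpha^{XY}&=\id_X\Tens1_Y\in\Mor_G(X,X\Tens Y),\\
\beta^{XY}&=1_X\Tens\id_Y\in\Mor_G(Y,X\Tens Y).
\end{align*}
There is only one morphism from $\C$ to a given algebra. Hence
$1_X\Tens1_Y=1_{X\Tens Y}$, and for $\varphi\in\Mor_G(X,Z)$ and
$\psi\in\Mor_G(Y,T)$ functoriality gives
\begin{equation}\label{nat}
\begin{aligned}
(\varphi\Tens\psi)\,\alpha^{XY}&=\varphi\Tens1_T=\alpha^{ZT}\varphi,\\
(\varphi\Tens\psi)\,\beta^{XY}&=1_Z\Tens\psi=\beta^{ZT}\psi.
\end{aligned}
\end{equation}
The conditions imposed in \cite{W16} are the following.

\medskip
{\bf Property 1.} $X\Tens Y=\alpha^{XY}(X)\beta^{XY}(Y)$ for all
$X,Y\in\cst_G$.

\medskip
{\bf Property 2.} If $\varphi$ and $\psi$ are injective, so is
$\varphi\Tens\psi$.

\medskip
{\bf Property 3.} If $G$ acts trivially on $X$ or on $Y$, then the
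$\cst$-algebra $X\Tens Y$ is identified with $X\tens Y$ in such a way that
$\alpha^{XY}(x)=x\tens\I$ and $\beta^{XY}(y)=\I\tens y$.

\medskip
Suppose that Property 3 holds and that $E,E'$ carry trivial actions. Since
$\alpha$ and $\beta$ are equivariant, $G$ acts on $E\Tens X=E\tens X$ and on
$X\Tens E=X\tens E$ through the factor $X$. For $f\in\Mor(E,E')$ and any
morphism $\varphi$ of $\cst_G$, formulae \eqref{nat} give
\begin{equation}\label{triv}
f\Tens\varphi=f\tens\varphi,\qquad\varphi\Tens f=\varphi\tens f.
\end{equation}

From now on we abbreviate
\[
B=A\Tens A,\qquad\alpha=\alpha^{AA},\qquad\beta=\beta^{AA}.
\]
Property 2 implies that $\alpha$ is injective, and so $B\neq\{0\}$. We say
that $\Tens$ \emph{corresponds to} $R\in\M(\Ahat\tens\Ahat)$ if
\begin{equation}\label{RH}
V_{1\alpha}V_{2\beta}=V_{2\beta}V_{1\alpha}R_{12}
\qquad\text{in }\M(\Ahat\tens\Ahat\tens B).
\end{equation}

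The existence theorem below is quoted in \cite{W16} from
\cite[Section 4, in particular Proposition 4.6]{MRW16}. We quote it in the
same form. None of our proofs uses it.

\begin{Thm}[Meyer, Roy, Woronowicz]\label{exist}
For every unitary $R$-matrix $R$ there is a monoidal structure on $\cst_G$
which has Properties 1, 2 and 3 and corresponds to $R$.
\end{Thm}

The main theorem of \cite{W16} is the converse.

\begin{Thm}[Woronowicz]\label{main}
Let $G$ be any locally compact quantum group. Every monoidal structure on
$\cst_G$ with Properties 1, 2 and 3 corresponds to exactly one unitary
$R$-matrix.
\end{Thm}

{\bf Plan of the proof.} The only candidate for $R_{12}$ is
\[
\Rtilde=V_{1\alpha}^*V_{2\beta}^*V_{1\alpha}V_{2\beta}
\in\M(\Ahat\tens\Ahat\tens B).
\]
We shall compare two copies of $\Rtilde$ whose last legs lie in different
factors of $B\tens B$.

The case $G=\mathbb{R}$, treated formally, illustrates the argument. Let
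$p,q$ be the two coordinates of $B$, and let $x_1,x_2,x_3$ be those of
$A\Tens A\Tens A$. The difference $x_2-x_3$ is translation invariant, so it
commutes with $x_1$. The morphism $\rho^B\Tens\id_A$ sends $x_1,x_2,x_3$ to
$p+\bar p$, $q+\bar p$, $\bar q$, where bars mark the second factor of
$B\tens B$. The commutation relation becomes $[p,q]=[\bar p,\bar q]$, so
$[p,q]$ is a number.

\section{Auxiliary statements}\label{SecA}

In sections \ref{SecA}--\ref{SecU} all monoidal structures have Properties 1,
2 and 3.

\begin{Prop}\label{inv}
Let $x\in\M(X)$, and let $y\in\M(Y)$ be invariant. Then $\alpha^{XY}(x)$
commutes with $\beta^{XY}(y)$.
\end{Prop}

\begin{proof}
Let $F$ be the unital $\cst$-algebra generated by $y$, with the trivial
action. Its inclusion $i$ in $\M(Y)$ belongs to $\Mor_G(F,Y)$. By \eqref{nat},
$\id_X\Tens i$ maps the commuting multipliers $x\tens\I$ and $\I\tens y$ of
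$X\Tens F=X\tens F$ to $\alpha^{XY}(x)$ and $\beta^{XY}(y)$.
\end{proof}

\begin{Prop}\label{theta}
Let $E,F$ be $\cst$-algebras, $\varphi\in\Mor_G(X,E\tens A)$ and
$\psi\in\Mor_G(Y,F\tens A)$. Then there is
$\theta\in\Mor(X\Tens Y,E\tens F\tens B)$ such that
\[
\theta\alpha^{XY}(x)=\bigl[(\id\tens\alpha)\varphi(x)\bigr]_{13},\qquad
\theta\beta^{XY}(y)=\bigl[(\id\tens\beta)\psi(y)\bigr]_{23}.
\]
If $\varphi$ and $\psi$ are injective, so is $\theta$.
\end{Prop}

\begin{proof}
Give $E$ and $F$ the trivial action. Then $\varphi\in\Mor_G(X,E\Tens A)$ and
$\flip\circ\psi\in\Mor_G(Y,A\Tens F)$. By associativity and Property 3,
\[
(E\Tens A)\Tens(A\Tens F)=E\Tens B\Tens F=E\tens B\tens F.
\]
By \eqref{triv}, the two brackets are mapped into this algebra by
\begin{align*}
\alpha^{E\Tens A,\,A\Tens F}&=\id_E\Tens\id_A\Tens1_A\Tens1_F
=\id_E\tens\alpha\tens1_F,\\
\beta^{E\Tens A,\,A\Tens F}&=1_E\Tens1_A\Tens\id_A\Tens\id_F
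=1_E\tens\beta\tens\id_F.
\end{align*}
Let $\theta$ be $\varphi\Tens(\flip\circ\psi)$ followed by the flip of $B$ and
$F$. The two formulae follow from \eqref{nat}, and the last assertion from
Property 2.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{SecP}

Let $j_1,j_2,j_3$ be the morphisms from $A$ to
$A\Tens B=A\Tens A\Tens A=B\Tens A$ given by the three factors:
\begin{alignat*}{3}
j_1&=\id_A\Tens1_A\Tens1_A&&=\alpha^{AB}&&=\alpha^{BA}\alpha,\\
j_2&=1_A\Tens\id_A\Tens1_A&&=\beta^{AB}\alpha&&=\alpha^{BA}\beta,\\
j_3&=1_A\Tens1_A\Tens\id_A&&=\beta^{AB}\beta&&=\beta^{BA}.
\end{alignat*}

First we use the bracketing $A\Tens B$. Put
$W=V_{1\alpha}V_{1\beta}^*\in\M(\Ahat\tens B)$. Since $\alpha$ and $\beta$ are
equivariant, \eqref{V} gives
\begin{equation}\label{W}
(\id\tens\rho^B)W=V_{1\alpha}V_{13}V_{13}^*V_{1\beta}^*=W\tens\I.
\end{equation}
Thus all slices $(\omega\tens\id)W$ are invariant, and Proposition \ref{inv}
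shows that
\begin{equation}\label{comm}
V_{1j_1}\quad\text{commutes with}\quad V_{2j_2}V_{2j_3}^*.
\end{equation}

Next we use the bracketing $B\Tens A$. Proposition \ref{theta} with $X=E=B$,
$\varphi=\rho^B$, $Y=A$, $F=\C$ and $\psi=\id_A$ provides
$\theta\in\Mor(B\Tens A,B\tens B)$. As $\rho^B\alpha=(\alpha\tens\id)\Delta$
and $\rho^B\beta=(\beta\tens\id)\Delta$, it satisfies
\[
\theta j_1=(\alpha\tens\alpha)\Delta,\qquad
\theta j_2=(\beta\tens\alpha)\Delta,\qquad
\theta j_3=1_B\tens\beta.
\]
In $\M(\Ahat\tens\Ahat\tens B\tens B)$ let $\alpha,\beta$ refer to the first
copy of $B$, and $\abar,\bbar$ to the second. By \eqref{V}, applying
$\id\tens\id\tens\theta$ to \eqref{comm} yields
\[
(V_{1\alpha}V_{1\abar})(V_{2\beta}V_{2\abar}V_{2\bbar}^*)
=(V_{2\beta}V_{2\abar}V_{2\bbar}^*)(V_{1\alpha}V_{1\abar}).
\]
Factors with no common leg commute, so this reads
\[
V_{1\alpha}V_{2\beta}\;V_{1\abar}V_{2\abar}V_{2\bbar}^*
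=V_{2\beta}V_{1\alpha}\;V_{2\abar}V_{2\bbar}^*V_{1\abar}.
\]
Multiplying by $V_{1\alpha}^*V_{2\beta}^*$ on the left and by $V_{2\bbar}$ on
the right, we obtain
\begin{equation}\label{key}
\Rtilde_{123}\,V_{1\abar}V_{2\abar}=V_{2\abar}V_{1\abar}\,\Rtilde_{124}.
\end{equation}

Leg 3 occurs in \eqref{key} only in the first factor. Solve for
$\Rtilde_{123}$ and apply a state of $B$ to leg 4. The result is
$\Rtilde=R\tens\I_B$ for some $R\in\M(\Ahat\tens\Ahat)$. This proves
\eqref{RH}. Since $B\neq\{0\}$, the element $R$ is unique and unitary. Now
\eqref{key} becomes
\[
R_{12}V_{1\abar}V_{2\abar}=V_{2\abar}V_{1\abar}R_{12},
\]
which is \eqref{R3}, because $\abar$ is injective.

It remains to check \eqref{R12}. Write \eqref{RH} as
$V_{1\alpha}R_{12}=V_{2\beta}^*V_{1\alpha}V_{2\beta}$. Apply $\Deltahat$ to
the first leg or to the second, and use the same relation twice:
\begin{align*}
V_{2\alpha}V_{1\alpha}\bigl[(\Deltahat\tens\id)R\bigr]_{123}
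&=V_{3\beta}^*V_{2\alpha}V_{1\alpha}V_{3\beta}
=V_{2\alpha}R_{23}V_{1\alpha}R_{13}
=V_{2\alpha}V_{1\alpha}R_{23}R_{13},\\
V_{1\alpha}\bigl[(\id\tens\Deltahat)R\bigr]_{123}
&=V_{2\beta}^*V_{3\beta}^*V_{1\alpha}V_{3\beta}V_{2\beta}
=V_{2\beta}^*V_{1\alpha}R_{13}V_{2\beta}
=V_{1\alpha}R_{12}R_{13}.
\end{align*}
Cancelling the unitaries on the left gives \eqref{R12}. \qed

\section{Uniqueness of the monoidal structure}\label{SecU}

Let $\Tens$ and $\Tens'$ be monoidal structures. Primes will mark the objects
attached to $\Tens'$. A natural mapping $\Phi\colon\Tens\to\Tens'$ is a family
$\Phi^{XY}\in\Mor_G(X\Tens Y,X\Tens'Y)$ such that
\begin{equation}\label{natPhi}
\Phi^{ZT}(\varphi\Tens\psi)=(\varphi\Tens'\psi)\,\Phi^{XY}
\end{equation}
for all $\varphi\in\Mor_G(X,Z)$ and $\psi\in\Mor_G(Y,T)$. It is normalized if
$\Phi^{X\C}=\id_X=\Phi^{\C X}$ for all $X$.

\begin{Thm}[Woronowicz]\label{uniq}
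A normalized natural mapping $\Phi\colon\Tens\to\Tens'$ exists if and only if
$\Tens$ and $\Tens'$ correspond to the same $R$-matrix. In this case $\Phi$ is
unique and every $\Phi^{XY}$ is an isomorphism.
\end{Thm}

Theorems \ref{exist}, \ref{main} and \ref{uniq} together say that \eqref{RH}
is a bijection between unitary $R$-matrices and monoidal structures with
Properties 1, 2 and 3, taken up to normalized natural isomorphism. In
particular, such a structure exists if and only if $G$ is quasitriangular.

To prove Theorem \ref{uniq} we describe $X\Tens Y$ in terms of $R$ alone. For
$X,Y\in\cst_G$ put
\begin{alignat*}{3}
E&=X\tens B_0(H),&\qquad\iota&=(\id\tens\pi)\rho^X,&\qquad
\iotahat&=1_X\tens\pihat,\\
F&=Y\tens B_0(H),&\kappa&=(\id\tens\pi)\rho^Y,&\kappahat&=1_Y\tens\pihat.
\end{alignat*}
Let $r=(\iotahat\tens\kappahat)R\in\M(E\tens F)$, and define
\[
\gamma(x)=\iota(x)\tens\I_F,\qquad\delta(y)=r^*(\I_E\tens\kappa(y))\,r.
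\]

\begin{Prop}\label{model}
If $\Tens$ corresponds to $R$, there is an injective $^*$-homomorphism
$\sigma\colon X\Tens Y\to\M(E\tens F)$ with image $\gamma(X)\delta(Y)$ such
that
\[
\sigma\bigl(\alpha^{XY}(x)\beta^{XY}(y)\bigr)=\gamma(x)\delta(y)
\qquad(x\in X,\ y\in Y).
\]
\end{Prop}

\begin{proof}
The morphism $\varphi=(\iota\tens\id_A)\rho^X\in\Mor_G(X,E\tens A)$ is
injective. By the action identity and \eqref{impl},
\[
\varphi(x)=\bigl(\id\tens(\pi\tens\id)\Delta\bigr)\rho^X(x)
=V_{\iotahat2}\,(\iota(x)\tens\I)\,V_{\iotahat2}^*,
\]
where $V_{\iotahat2}=(\iotahat\tens\id)V$. The same holds for
$\psi=(\kappa\tens\id_A)\rho^Y$, with $\kappa,\kappahat$ in place of
$\iota,\iotahat$. Let $\theta\in\Mor(X\Tens Y,E\tens F\tens B)$ be the
injective morphism given by Proposition \ref{theta}.

Let $u$ and $w$ be the images of $V_{1\alpha}$ and $V_{2\beta}$ under
$\iotahat\tens\kappahat\tens\id_B$, and put $U=uw$. By \eqref{RH},
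$wu=Ur_{12}^*$. The unitary $w$ has trivial first leg and $u$ has trivial
second leg. Therefore
\begin{align*}
\theta\alpha^{XY}(x)&=u\,\iota(x)_1\,u^*=uw\,\iota(x)_1\,(uw)^*
=U(\gamma(x)\tens\I_B)U^*,\\
\theta\beta^{XY}(y)&=w\,\kappa(y)_2\,w^*=wu\,\kappa(y)_2\,(wu)^*
=U(\delta(y)\tens\I_B)U^*.
\end{align*}
By Property 1, $z\mapsto U^*\theta(z)U$ maps $X\Tens Y$ onto
$\gamma(X)\delta(Y)\tens\I_B$. Since $B\neq\{0\}$, we may define $\sigma$ by
$U^*\theta(z)U=\sigma(z)\tens\I_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $\Phi$ be a normalized natural mapping. Formula \eqref{natPhi} for the
pairs $(\id_X,1_Y)$ and $(1_X,\id_Y)$ says that
\begin{equation}\label{Phi}
\Phi^{XY}\alpha^{XY}=\alpha'^{XY},\qquad\Phi^{XY}\beta^{XY}=\beta'^{XY}.
\end{equation}
By Property 1, a morphism defined on $X\Tens Y$ is determined by its
compositions with $\alpha^{XY}$ and $\beta^{XY}$. So $\Phi$ is unique.
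Applying $\id\tens\id\tens\Phi^{AA}$ to \eqref{RH} shows that $R=R'$.

Conversely, assume that $R=R'$. The maps $\sigma$ and $\sigma'$ of Proposition
\ref{model} have the same image. Hence $\Phi^{XY}=\sigma'^{-1}\sigma$ is an
isomorphism, and it sends $\alpha^{XY}(x)\beta^{XY}(y)$ to
$\alpha'^{XY}(x)\beta'^{XY}(y)$. By Property 1 this implies \eqref{Phi}.
Taking $Y=\C$ or $X=\C$ in \eqref{Phi}, we see that $\Phi$ is normalized.

The two remaining conditions are the equivariance
\[
(\Phi^{XY}\tens\id)\rho^{X\Tens Y}=\rho^{X\Tens'Y}\Phi^{XY}
\]
and \eqref{natPhi}. Composed with $\alpha^{XY}$, both sides of the first give
$(\alpha'^{XY}\tens\id)\rho^X$, and both sides of the second give
$\alpha'^{ZT}\varphi$. Composed with $\beta^{XY}$, they give
$(\beta'^{XY}\tens\id)\rho^Y$ and $\beta'^{ZT}\psi$ respectively. So both
conditions hold.
\end{proof}

\section{A remark on Property 3}\label{SecR}

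It is shown in \cite[Section 13]{W16}, in a formulation due to Meyer, that it
suffices to require Property 3 when the factor with trivial action is $\C^2$.
This special case turns out to follow from Property 1, so Property 3 can be
dropped from the hypotheses of Theorems \ref{main} and \ref{uniq}. The first
paragraph of the proof below is the new point. The rest follows \cite{W16}.

\begin{Thm}
A monoidal structure on $\cst_G$ with Properties 1 and 2 has Property 3.
\end{Thm}

\begin{proof}
Let $Y\in\cst_G$, and let $D=\C^2$ carry the trivial action. Let $p_1,p_2$ be
its minimal projections and $\chi_1,\chi_2\in\Mor_G(D,\C)$ the corresponding
characters. By \eqref{nat}, $\chi_k\Tens\id_Y$ maps
\[
z=\alpha^{DY}(p_1)\beta^{DY}(y_1)+\alpha^{DY}(p_2)\beta^{DY}(y_2)
\]
to $y_k$. Consequently
\[
\|z\|\le\|(\chi_1\Tens\id_Y)(z)\|+\|(\chi_2\Tens\id_Y)(z)\|.
\]
By Property 1 such elements are dense, so the inequality holds for all
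$z\in D\Tens Y$. For $y\in Y$ the commutator
$[\alpha^{DY}(p_1),\beta^{DY}(y)]$ lies in $D\Tens Y$ and is annihilated by
both morphisms $\chi_k\Tens\id_Y$. Hence it is zero.

Now let $G$ act trivially on $X$. By Property 1 we may assume that
$X\neq\{0\}$. Choose an injective $i\in\Mor(X,K)$, where $K$ is the algebra of
compact operators on a separable Hilbert space, with the trivial action. Every
projection in $K$ is the image of $p_1$ under an element of $\Mor_G(D,K)$, and
the projections span a dense subspace of $K$. By \eqref{nat} and the first
paragraph, $\alpha^{KY}(K)$ commutes with $\beta^{KY}(Y)$. As $K$ is nuclear,
there is a $^*$-homomorphism
\[
K\tens Y\longrightarrow K\Tens Y,\qquad
k\tens y\longmapsto\alpha^{KY}(k)\beta^{KY}(y).
\]
It is onto by Property 1. Its kernel is $K\tens J$ for an ideal $J$ of $Y$.
Since $\alpha^{KY}$ is nondegenerate, $\beta^{KY}$ vanishes on $J$. But
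$\beta^{KY}=1_K\Tens\id_Y$ is injective by Property 2, so $J=\{0\}$ and we may
identify $K\Tens Y$ with $K\tens Y$.

Finally, $i\Tens\id_Y$ is injective by Property 2. It sends $\alpha^{XY}(x)$
to $i(x)\tens\I$ and $\beta^{XY}(y)$ to $\I\tens y$. By Property 1 it
identifies $X\Tens Y$ with $i(X)\tens Y\cong X\tens Y$, as required. The case
of a trivial action on the second factor is symmetric.
\end{proof}

\end{document}
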